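# Pathwise uniqueness beyond the corner for diffusions with rank-based characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichiba, Karatzas and Prokaj constructed a diffusion in the quadrant with rank-based characteristics and normal reflection, and proved that it is pathwise unique until it visits the corner. They asked whether pathwise uniqueness survives such a visit. We show that it does at both ends of the range of variances for which the corner is attained, and for all their drifts. For three particles the answer depends on the variances. In a one-parameter family of uniformly elliptic systems with triple collisions, a global strong solution exists at one end of the family and does not exist at the other.

## 1. Introduction

Two particles $X_1,X_2$ move on the half-line and are reflected at the origin. The leader has drift $-h\le 0$ and dispersion $\rho$, and the laggard has drift $g\ge0$ and dispersion $\sigma>0$, where $\rho^2+\sigma^2=1$. The equations are

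$$
dX_i=b_i(X)\,dt+\sigma_i(X)\,dB_i+dL_i,\qquad X_i\ge 0,\qquad i=1,2. \tag{1.1}
$$

Here $B$ is planar Brownian motion, and $(b_i,\sigma_i)$ equals $(-h,\rho)$ if particle $i$ leads and $(g,\sigma)$ otherwise. Particle 2 leads at ties. The process $L_i$ is continuous, nondecreasing and flat off $\{X_i=0\}$.

Ichiba, Karatzas and Prokaj [7] proved that (1.1) has a weak solution from every starting point, and that pathwise uniqueness holds until the first visit to the corner. For $\sigma^2\ge1/2$ there is no such visit. For $0<\sigma^2<1/2$ the corner is reached with positive probability, and they left open whether pathwise uniqueness and strength hold afterwards [7, Section 7.1].

**Theorem 1.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose that*

$$
0<\sigma^2\le\varepsilon_0\qquad\text{or}\qquad \tfrac12-\varepsilon_0\le\sigma^2<\tfrac12 .
$$

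*Then, for all $g,h\ge0$ and every starting point, the corner included, (1.1) has a pathwise unique, strong solution on $[0,\infty)$.*

It is also asked in [7] whether the analysis extends to higher-dimensional orthants. Consider three particles, with ties broken by index:

$$
dX_i=\big(\mathbf 1_{\{i\text{ leads}\}}+\sigma\,\mathbf 1_{\{i\text{ does not lead}\}}\big)\,dB_i,\qquad i=1,2,3,\qquad 0<\sigma<1. \tag{1.2}
$$

This system has a weak solution, unique in distribution, by Bass and Pardoux [3]. It has a triple collision almost surely.

**Theorem 1.2.** *There is $\varepsilon_1>0$ such that the following hold for every starting point.*

*(i) If $1-\varepsilon_1\le\sigma<1$, then (1.2) has a pathwise unique, strong solution on $[0,\infty)$.*

*(ii) If $0<\sigma\le\varepsilon_1$, then pathwise uniqueness fails for (1.2), and there is no strong solution. From a starting point in $(0,\infty)^3$, both failures occur already for the equation stopped on leaving $(0,\infty)^3$.*

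By (ii), the small-variance part of Theorem 1.1 has no analogue in the octant.

Theorem 1.1 does not settle the whole planar question. I expect pathwise uniqueness for every $\sigma>0$, but the range $\varepsilon_0<\sigma^2<1/2-\varepsilon_0$ remains open. The constants $\varepsilon_0,\varepsilon_1$ are not computed.

### 1.1. Preview

A solution makes roughly $y^{-\alpha}$ excursions of size $y$ from the corner before it makes a large one, for an explicit $\alpha\in(0,1)$. Section 2 shows that pathwise uniqueness follows if each such excursion separates two solutions with probability $O(y^\beta)$ for some $\beta>\alpha$. Section 3 obtains a fixed $\beta>0$ when $\sigma^2$ is near $1/2$, where $\alpha$ is near $0$. Section 4 obtains $\beta=1$ for small $\sigma$. Theorem 1.2 is proved in Section 5.

### 1.2. Connections

Fernholz, Ichiba, Karatzas and Prokaj [4] proved strong solvability for two particles without reflection. Their work is closely related to the perturbed Tanaka equation of Prokaj [11] and Le Jan and Raimond [10].

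Ichiba, Karatzas and Shkolnikov [8] obtained strong solutions for any number of particles up to the first triple collision, and Sarantsev [12] determined when such collisions occur. See also the recent account of Guérin and Krell [5]. It was conjectured in [8, Remark 1] that strong solutions cease to exist after a triple collision. Theorem 1.2 shows that this is false in general and true for some variances.

The degenerate limit of (1.2) is the interface equation on three rays studied by Hajri and Raimond [6]. It has no strong solution, by Tsirelson's theorem [13]. The moment computation in Lemma 5.2 is essentially taken from [6].

Lemma 2.1 uses the local time method of Nakao and Le Gall [9], and the harmonic functions in wedges are those of Varadhan and Williams [14]. Obtaining two distinct solutions from vanishing perturbations is an idea used by Barlow [1] and by Bass and Burdzy [2].

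## 2. On pairs of solutions

In Sections 2–4 we assume $0<\sigma<\rho$. We may also assume $g=0$. Indeed, replacing $B_i(t)$ by $B_i(t)+gt/\sigma$ amounts to a locally equivalent change of measure that does not depend on the solution. It replaces $(g,h)$ by $(0,h+\rho g/\sigma)$.

A *pair* means two solutions $X,X'$ on one filtered space, driven by the same $B$, with possibly different starting points. Primed symbols refer to $X'$. A pair restarted at a stopping time is conditionally a pair, so estimates valid for all pairs can be iterated.

### 2.1. Ranks

Put $R_1=X_1\vee X_2$, $R_2=X_1\wedge X_2$, $Y=X_1-X_2$, $\Xi=X_1+X_2$ and $\Lambda=L_1+L_2$. Since $\langle Y\rangle(t)=t$, ties occupy no time. Tanaka's formula gives, off the corner,

$$
dR_1=-h\,dt+\rho\,dV_1+dA,\qquad dR_2=\sigma\,dV_2-dA+d\Lambda .
$$

Here $V_1,V_2$ are independent Brownian motions, and $A$ is nondecreasing and flat off $\{Y=0\}$. With $V=\rho V_1+\sigma V_2$, we have at all times $u\le t$

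$$
\Xi(t)=\Xi(0)-ht+V(t)+\Lambda(t), \tag{2.1}
$$

$$
R_2(t)\le R_2(u)\,\mathbf 1_{\{R_2>0\text{ on }[u,t]\}}+2\sigma\sup_{[u,t]}|V_2-V_2(u)|. \tag{2.2}
$$

By (2.1), $R_2$ has visited $0$ by the time $\Xi(0)-ht+V(t)$ becomes negative.

Define

$$
\xi=\arccos\sigma,\qquad \gamma=\frac{\pi}{2\xi},\qquad \eta=\gamma-1,\qquad \alpha=1-\eta,\qquad z=\frac{R_1}{\rho}+i\frac{R_2}{\sigma}.
$$

The process $z$ is a Brownian motion with drift $-h/\rho$ in the wedge $0\le\arg z\le\xi$. It is reflected in the directions $i$ and $e^{-i\xi}$ on the two sides. The function $\operatorname{Re}z^\alpha$ is harmonic, is comparable to $|z|^\alpha$, and has zero derivative in these directions on the respective sides.

### 2.2. Local time

For a pair, put

$$
D=X-X',\quad \Delta=Y-Y',\quad \mathcal D=|\Delta|+i(D_1+D_2),\quad J=\mathbf 1_{\{YY'<0\}},\quad \kappa=\rho-\sigma .
$$

Then $|\mathcal D|=\sqrt2|D|$ and $d\langle D_i,D_j\rangle=\delta_{ij}\kappa^2J\,dt$. Let also

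$$
Y^\lambda=\lambda Y+(1-\lambda)Y',\qquad \mathcal G=\int_0^1|Y^\lambda|\,d\lambda .
$$

**Lemma 2.1.** *There is a continuous nondecreasing process $K$ such that*

$$
d\mathcal G=\int_0^1\operatorname{sgn}(Y^\lambda)\,dY^\lambda\,d\lambda+dK,\qquad
\frac{J\,dt}{2|\Delta|}\le \mathbf 1_{\{\Delta\ne0\}}\,dK\le\frac{2J\,dt}{|\Delta|}. \tag{2.3}
$$

*Moreover $d|\Delta|=\operatorname{sgn}(\Delta)\,d\Delta$. Thus, apart from reflection terms, $\mathcal D$ is a conformal local martingale plus the drift $-2hJ\,dt$.*

*Proof.* The identity in (2.3) is Tanaka's formula integrated over $\lambda$. On $\{\Delta\neq0\}$, $\mathcal G$ is a $C^1$, piecewise smooth function of $(Y,Y')$. It equals $|Y+Y'|/2$ if $J=0$, and $(Y^2+Y'^2)/(2|\Delta|)$ if $J=1$.

In the second case its Hessian is $2|\Delta|^{-1}(\lambda,1-\lambda)^{\otimes2}$, where $\lambda$ solves $Y^\lambda=0$. The variance rate of $Y^\lambda$ is then

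$$
(\lambda\rho+(1-\lambda)\sigma)^2+(\lambda\sigma+(1-\lambda)\rho)^2\in[1/2,2].
$$

This proves (2.3). Consequently $\int_0^t|\Delta|^{-1}d\langle\Delta\rangle<\infty$. The occupation formula and the right continuity of local time show that $\Delta$ has no local time at $0$. ∎

The proof also applies to the dispersions $(1,\sigma)$ with $0\le\sigma\le1$, with or without reflection.

### 2.3. A criterion

Let $T_r$ be the first time that $|X|\vee|X'|\ge r$. It is finite by (2.1). We say that *the separation estimate holds with exponent $\beta$* if there is $r>0$ such that

$$
\mathbb P\big(|D|\text{ reaches }\delta\text{ before it reaches }0\text{, and before }T_r\big)\le C_\delta\,y^\beta \tag{2.4}
$$

for every $\delta>0$ and every pair with $|X(0)|\vee|X'(0)|=y<r$.

**Proposition 2.1.** *If the separation estimate holds with some $\beta>\alpha$, then (1.1) is pathwise unique.*

*Proof.* Fix $\alpha'\in(\alpha,\beta)$. After decreasing $r$, Itô's formula shows that $(\operatorname{Re}z^\alpha)^{\alpha'/\alpha}$ is a submartingale while $0<|X|<r$. Hence a solution starting at distance $y$ from the corner reaches distance $r$ before the corner with probability at least $cy^{\alpha'}$.

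Consider a pair started at the corner. A *trial* begins when $|X|\vee|X'|$ reaches $y$, and ends when both solutions are next at the corner together. The expected number of trials begun before $T_r$ is at most $Cy^{-\alpha'}$.

Between trials, $|D|\le2y$. If $D$ vanishes during a trial, it stays zero until the trial ends, by pathwise uniqueness up to the corner [7, Proposition 7.1]. Thus, for $2y<\delta$,

$$
\mathbb P\Big(\sup_{[0,T_r]}|D|>\delta\Big)\le C_\delta\, y^{\beta-\alpha'}.
$$

Letting $y\downarrow0$ gives $X=X'$ on $[0,T_r]$. Now alternate this statement with pathwise uniqueness up to the corner. By continuity, only finitely many alternations occur in bounded time. ∎

**Proposition 2.2.** *There are absolute constants $\beta,\kappa_0>0$ such that the separation estimate holds with exponent $\beta$ whenever $\kappa\le\kappa_0$.*

**Proposition 2.3.** *There is an absolute constant $\sigma_0>0$ such that the separation estimate holds with exponent $1$ whenever $\sigma\le\sigma_0$.*

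We always have $\alpha<1$, and $\alpha\to0$ as $\kappa\to0$. These three propositions, weak existence and the Yamada–Watanabe theorem therefore give Theorem 1.1.

## 3. Proof of Proposition 2.2

The process $\log|D|$ is a local supermartingale. We add a bounded correction that makes its drift dominate its quadratic variation.

Put $S=X+X'$, so that $|D|\le|S|$. Choose $r$ so that $h|S|\le\kappa$ before $T_r$, and work before $T_r$ and before $D$ vanishes. All constants in this section are absolute.

Let $\psi=\arg(S_1+iS_2)\in[0,\pi/2]$ and $\chi=\arg\mathcal D\in[-\pi/2,\pi/2]$. Fix a smooth function $j:[0,\pi/2]\to[0,1]$ that equals $1$ near $\pi/4$ and $0$ near the endpoints. Define the bounded processes

$$
\varphi_1=-j(\psi)\Big(\chi^2+\frac{\mathcal G}{|S|}\Big),\qquad
\varphi_2=-\frac{D_1^2\,\psi^2+D_2^2\,(\pi/2-\psi)^2}{|D|^2},
$$

and the rates

$$
p_1=\frac1{|S|^2},\qquad p_2=\frac{\kappa^2J}{|D|^2},\qquad p_3=\frac{J}{|D||S|}.
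$$

• *Terms other than reflection.* We have

$$
d\langle S_i,S_j\rangle=\delta_{ij}(2+O(\kappa))\,dt,\qquad |d\langle S_i,D_j\rangle|\le C\kappa J\,dt .
$$

The drift $h$ contributes at most $C\kappa(p_1+p_3)\,dt$ to either $d\varphi_i$. When $J=1$ we have $|S_1-S_2|\le|\Delta|$, and so

$$
|\psi-\pi/4|\le C|D|/|S|. \tag{3.1}
$$

By Lemma 2.1, the second-order term of $\chi^2$ is $p_2\,dt$, and $dK/|S|\ge p_3\,dt/3$. All other second-order terms of $\varphi_1$ are bounded by $C(p_1+\kappa p_3)\,dt$. Where $j<1$, (3.1) gives $p_2+p_3\le Cp_1$. Thus the finite-variation part of $d\varphi_1$, reflection excluded, is at most

$$
\big(-p_2-\tfrac13p_3+C_1p_1+C\kappa p_3\big)\,dt .
$$

Next write

$$
\varphi_2=-\frac{\pi^2}{16}-\Big(\psi-\frac\pi4\Big)^2-\frac\pi2\Big(\psi-\frac\pi4\Big)\frac{D_1^2-D_2^2}{|D|^2}.
$$

Its Laplacian in $S$ is $-2p_1$. By (3.1), its second derivatives in $D$ contribute $O(\kappa^2p_3)\,dt$. The corresponding bound for $d\varphi_2$ is therefore $\big(-2p_1+C\kappa(p_1+p_3)\big)dt$.

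Set $\varphi=\varphi_1+(C_1+1)\varphi_2$. For small $\kappa$, the bound for $d\varphi$ is $-(p_1+p_2)\,dt$.

• *Reflection terms.* On the support of $dL_2+dL_2'$ we have $S_2=|D_2|$, so $\psi\le C|D_2|/|D|$. The contribution to $d\log|D|$ is exactly

$$
-\frac{|D_2|}{|D|^2}\,(dL_2+dL_2').
$$

The derivatives of $\varphi_2$ in $S_2$ and $D_2$ are $O(|D_2|/|D|^2)$ there. The coefficients of $dL_2$ and $dL_2'$ in $d\varphi_1$ are $O(1/|D|)$. They vanish unless $\psi\ge c$, and in that case $|D_2|\ge c'|D|$. So they too are $O(|D_2|/|D|^2)$. The other face is symmetric.

• *Conclusion.* For a small absolute $\varepsilon>0$, the process $Z=\log|D|+\varepsilon\varphi$ has finite-variation part at most $-\varepsilon(p_1+p_2)\,dt$. Also $d\langle Z\rangle\le C_2(p_1+p_2)\,dt$. With $\beta=2\varepsilon/C_2$, the process $e^{\beta Z}$ is a nonnegative local supermartingale comparable to $|D|^\beta$. The maximal inequality gives (2.4). ∎

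## 4. Proof of Proposition 2.3

We construct a distance-like function, homogeneous of degree one, whose expectation contracts along a sequence of stopping times. Note that $\eta\sim2\sigma/\pi$ as $\sigma\to0$, so $\sigma^{-\eta}\to1$.

### 4.1. An odd harmonic function

Let $H=\operatorname{sgn}(Y)\operatorname{Re}z^\gamma$. With $\omega=\xi-\arg z$, we have $|Y|=|z|\sin\omega$ and $|H|=|z|^\gamma\sin\gamma\omega$. Hence

$$
|Y||z|^\eta\le|H|\le\gamma|Y||z|^\eta,\qquad |X|\le|z|\le|X|/\sigma. \tag{4.1}
$$

In particular, as functions on the quadrant, $H\to Y$ locally uniformly as $\sigma\to0$.

Off the corner, $H$ is $C^1$, piecewise smooth, and has zero normal derivative on the faces. Therefore

$$
dH=\gamma\operatorname{sgn}(Y)\operatorname{Re}\big[z^\eta\,(dV_1+i\,dV_2-h\,dt/\rho)\big]. \tag{4.2}
$$

This formula also holds through the corner. To see this, apply Itô's formula in (2.1) to the increasing convex function with second derivative $\mathbf 1_{[0,e]}$. This gives

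$$
\mathbb E\int_0^t\mathbf 1_{\{\Xi\le e\}}\,du\le Ce, \tag{4.3}
$$

uniformly in $\sigma$, for bounded $t$, $h$ and starting points. Cutting off $H$ in $\{\Xi\le e\}$ produces gradient errors $O(e^\eta)$ and Hessian errors $O(e^{\eta-1})$. By (4.3), their contributions vanish as $e\downarrow0$.

**Lemma 4.1.** *Consider a sequence of pairs with $\sigma,h\to0$ and bounded starting points. Along a subsequence, $(Y,Y',V,V',B)$ converges in distribution to a limit satisfying*

$$
dY=\mathbf 1_{\{Y>0\}}dB_1-\mathbf 1_{\{Y\le0\}}dB_2,\qquad dV=\operatorname{sgn}(Y)\,dY, \tag{4.4}
$$

*and the same equations with primes. For fixed $t$, we have $\mathbb E|\Delta(t)|-|\Delta(0)|\to0$.*

*Proof.* By the Skorokhod formula for $L_i$, all moments of $\sup_{[0,t]}|X|$ are bounded. By (4.1) and (4.3), $\gamma z^\eta\to1$ in $L^2(du\,d\mathbb P)$ on bounded intervals. Thus (4.2) shows that $Y-Y(0)-\int\operatorname{sgn}(Y)\,dV_1$ tends to zero locally uniformly in probability.

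This gives tightness, and shows that every limit of $Y$ is a Brownian motion. Such a limit spends no time at zero, so the stochastic integrals converge and (4.4) holds. In the limit, $|\Delta|$ is a martingale by Lemma 2.1. Uniform integrability gives the last assertion. ∎

### 4.2. The contracting function

Put

$$
\ell=|D_1|+|D_2|,\qquad m=R_2\vee R_2',\qquad s=\ell\vee m,\qquad M=H-H'.
$$

We always have $|\Delta|\le\ell\le|\Delta|+2|R_2-R_2'|$. On the set $\mathcal C=\{YY'\le0\}$ define

$$
W=|M|^{1/\gamma},\qquad F=\min\big(m^{1+k}\ell^{-k},\,m^{1-k}\ell^{k}\big),\qquad f=W+\varepsilon F,
$$

with $f=0$ when $\ell=0$. The constants $k\in(0,1/4)$ and $\varepsilon\in(0,1)$ are chosen below.

On $\mathcal C$ we have $|X|,|X'|\le3s$ and $|M|=|H|+|H'|$. Hence (4.1) gives, as $\sigma\to0$,

$$
\tfrac12|\Delta|\le W\le(1+o(1))\,|\Delta|^{1/\gamma}s^{1-1/\gamma},\qquad
c\,\varepsilon\,\ell^ks^{1-k}\le f\le C\ell^ks^{1-k}. \tag{4.5}
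$$

For the lower bound on $f$, use $W$ if $m\le\ell/4$, and $F$ otherwise.

For a bounded stopping time $\theta$, let $\theta^*$ be the first time $t\ge\theta$ at which the pair is in $\mathcal C$. On $[\theta,\theta^*]$, the difference $R_1-R_1'$ is constant and $R_2-R_2'$ moves monotonically towards zero. Thus $\ell$ does not increase, and $\Delta$ changes by at most $m(\theta)$.

On this interval $|Y|$ is dominated by a Brownian motion, so $\mathbb P(\theta^*-\theta>t\mid\mathcal F_\theta)\le|Y(\theta)|/\sqrt t$. Use (2.2), split according to whether $\theta^*-\theta>u^2$, and apply Doob's inequality. This gives a random variable $\Theta\ge0$ with

$$
m(\theta^*)\le m(\theta)+\sigma\Theta,\qquad \mathbb P(\Theta>u\mid\mathcal F_\theta)\le C|Y(\theta)|/u. \tag{4.6}
$$

In particular, Jensen's inequality applied to $s(\theta^*)^{1/2}$ gives

$$
\mathbb E[s(\theta^*)^{1-1/\gamma}\mid\mathcal F_\theta]\le\big(Cs(\theta)+C|Y(\theta)|\big)^{1-1/\gamma}.
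$$

Suppose the pair starts in $\mathcal C$ with $s(0)=1$ and $h\le1$, and $\theta$ is bounded by a fixed constant. Then (4.5) and Hölder's inequality yield

$$
\mathbb EW(\theta^*)\le(1+o(1))\Big(\mathbb E\min\big(\ell(\theta),\,|\Delta(\theta)|+m(\theta)\big)\Big)^{1/\gamma}. \tag{4.7}
$$

**Lemma 4.2.** *One can choose $k$ and $\varepsilon$ so that, for every sufficiently small $\sigma$, there is $\nu>0$ with the following property. For every pair starting in $\mathcal C$ with $\ell(0)>0$ and $hs(0)\le\nu$, there is a bounded stopping time $\theta$ such that*

$$
\mathbb E\big[f(\theta^*);\ h|Y|<\nu\text{ on }[0,\theta^*]\big]\le(1-\nu)f(0), \tag{4.8}
$$

$$
\mathbb P\Big(\sup_{[0,\theta^*]}\ell\ge\delta\Big)\le Cf(0)/\delta\qquad\text{for all }\delta>0. \tag{4.9}
$$

*Proof.* By Brownian scaling we may assume $s(0)=1$ and $h\le\nu\le\sigma$. There are three cases, separated by small thresholds $a_0$ and $a_1$. We choose $a_0$, then $k$, then $\varepsilon$, then $a_1$ and the time horizons $t_0,t_1$. After that we take $\sigma$ small, and finally $\nu$.

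• *Case 1: $\ell(0)=1$ and $m(0)\le a_0<1/10$.* Take

$$
\theta=1\wedge\inf\{t:\ |\Delta|\notin(1/2,2)\ \text{ or }\ m\ge1/10\}.
$$

On $[0,\theta^*]$ we have $2/5\le|\Delta|\le\ell\le3$ and $|R_2-R_2'|\le1/10$. This gives (4.9).

We also have $|M|\ge c>0$ on $[0,\theta^*]$. On $\mathcal C$ this is (4.5). Off $\mathcal C$, regard $|H|$ as a function of $(|Y|,R_2)$, and put $\phi=\eta\arg z$. Its partial derivatives are

$$
\gamma|z|^\eta\,\frac{\cos\phi}{\rho}
\qquad\text{and}\qquad
\gamma|z|^\eta\Big(\frac{\cos\phi}{\rho}-\frac{\sin\phi}{\sigma}\Big).
$$

The first is at least $c|Y|^\eta$. The second lies between zero and the first, since $\tan\eta\xi=\sigma/\rho$. Integrating along the segment between the two states proves the bound.

Next, there is $c_0\in(0,1/2)$ such that, for small $a_0$ and $\sigma$, each of the events

$$
E_1=\Big\{\sup_{[0,\theta]}|M/M(0)-1|>c_0\Big\},\qquad
E_2=\{R_2\text{ and }R_2'\text{ each visit }0\text{ in }[0,\theta]\}
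$$

has probability at least $c_0$. To prove this, take any sequence with $a_0,\sigma\to0$ and apply Lemma 4.1. Along it, $m$ and $M-\Delta$ tend to zero uniformly on $[0,1]$ in probability.

In the limit, $|\Delta(0)|=1$, and $\Delta$ is nonconstant on every initial interval. This deals with $E_1$.

For $E_2$, give $B$ in (4.4) the drift $(-\mu,\mu)$ for a time $2/\mu$, and then the opposite drift for a time $4/\mu$. Both $Y$ and $Y'$ acquire drift $-\mu$ and then $\mu$, while $\Delta$ acquires none. For large $\mu$, with high probability, both change sign while $|\Delta|$ stays in $(1/2,2)$. By Girsanov's theorem this event has positive probability without the drift.

Almost surely on this event, $|Y(0)|+V$ and $|Y'(0)|+V'$ both take negative values. These conditions are open, so they pass to the approximating pairs. By (2.1) they imply $E_2$.

We now estimate $W$. Let $\theta'$ be the minimum of $\theta^*$ and the first time $t\ge\theta$ with $h|Y|\ge\nu$. If $h>0$, Itô's formula for $|Y|(2\nu/h-|Y|)$ gives $h\,\mathbb E\theta'\le C\nu$.

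By (4.2), the drift of $M$ before $\theta'$ is at most $C_\sigma h$ in absolute value. Indeed, $z$ and $z'$ are bounded when $J=1$, and otherwise $|z^\eta-z'^\eta|\le C_\sigma|z-z'|^\eta\le C_\sigma$.

Apply Itô's formula to $|M|^{1/\gamma}$. Its second-order term is nonpositive. Up to the first time that $|M/M(0)-1|=c_0$, this term is at most $-c\eta\,d\langle M\rangle$. The bound on $\mathbb P(E_1)$ and Doob's inequality show that its expected total is at most $-c\eta$. Thus

$$
\mathbb E|M(\theta')|^{1/\gamma}\le W(0)-c\eta+C_\sigma\nu. \tag{4.10}
$$

To estimate $F$, put $\Phi(u)=u^{1+k}\wedge u^{1-k}$. By (2.2) and (4.6),

$$
F(\theta^*)\le3^k\,\Phi\big(m(0)\mathbf 1_{E_2^c}+\sigma\Theta'\big),\qquad \mathbb P(\Theta'>u)\le C/u .
$$

Since $\int_0^\infty\Phi'(u)\,du/u<\infty$, we have $\mathbb E\Phi(\sigma\Theta')\le C_k\sigma$. Also, for every $e>0$,

$$
\Phi(u+v)\le(1+e)^2\Phi(u)+(1+1/e)^2\Phi(v).
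$$

Taking $e$ and $k$ small gives $\mathbb EF(\theta^*)\le F(0)+C_k\sigma$. Choose $\varepsilon$ so that $\varepsilon C_k\sigma\le c\eta/2$. Since $f(0)\le C$, (4.10) now gives (4.8) for small $\nu$.

• *Case 2: $m(0)=1$ and $\ell(0)\le a_1<1/4$.* Take

$$
\theta=t_1\wedge\inf\{t:\ \ell\ge1/4\ \text{ or }\ m\le1/2\}.
$$

There is no reflection before $\theta$, and $D$ stays at zero if it gets there. By Lemma 2.1, $\operatorname{Re}\sqrt{\mathcal D}$ is a nonnegative supermartingale on $[0,\theta]$. It is comparable to $\sqrt\ell$. So, with an absolute constant $C$,

$$
\mathbb E\sqrt{\ell(\theta)}\le C\sqrt{\ell(0)},\qquad
\mathbb P\Big(\sup_{[0,\theta^*]}\ell\ge\delta\Big)\le C\sqrt{\ell(0)/\delta}. \tag{4.11}
$$

The last probability vanishes for $\delta>1/4$. It is therefore at most $C\ell(0)^k/\delta$, which is (4.9).

By (2.1), $\mathbb P(\theta=t_1)\le C/\sqrt{t_1}$. Together with (4.11) and (2.2), this gives $\mathbb E\,m(\theta)^2\le1/3$ for large $t_1$ and small $a_1,\sigma$. The Cauchy–Schwarz and Jensen inequalities and (4.6) now yield

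$$
\mathbb EF(\theta^*)\le\mathbb E\big[\ell(\theta)^k\big(m(\theta)^{1-k}+(\sigma\Theta)^{1-k}\big)\big]
\le\big(C^{2k}3^{-(1-k)/2}+o(1)\big)\,\ell(0)^k .
$$

We require $k$ to be so small that $C^{2k}3^{-(1-k)/2}\le3/4$. By (4.7) and (4.11), $\mathbb EW(\theta^*)\le C\ell(0)^{1/4}$. Since $k<1/4$, taking $a_1$ small gives

$$
\mathbb Ef(\theta^*)\le\tfrac9{10}\,\varepsilon\,\ell(0)^k\le\tfrac9{10}f(0).
$$

• *Case 3: all remaining starting points.* Here $F(0)\ge c_1>0$, where $c_1$ depends only on $a_0$ and $a_1$. Take $\theta=t_0$. The moment bounds on $X$ and $X'$ give (4.9).

By (2.1), (2.2) and Lemma 4.1, uniformly over these pairs,

$$
\mathbb E\,m(t_0)\le Ct_0^{-1/2}+o(1),\qquad \mathbb E|\Delta(t_0)|=|\Delta(0)|+o(1)=W(0)+o(1).
$$

In particular $\mathbb E\ell(t_0)\le C$ for $t_0\ge1$ and small $\sigma$. From (4.6), (4.7) and Hölder's inequality,

$$
\mathbb Ef(\theta^*)\le W(0)+Ct_0^{-(1-k)/2}+o(1).
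$$

For large $t_0$ and small $\sigma$, this is at most $f(0)-\varepsilon c_1/2$. Since $f(0)\le C$, (4.8) follows. ∎

### 4.3. Conclusion

Choose $r>0$ with $4hr\le\nu$, and take a pair with $|X(0)|\vee|X'(0)|=y<r$. Let $\tau_0$ be its first time in $\mathcal C$. Up to $\tau_0$ we have $\ell\le4y$, and (4.5) and (4.6) give $\mathbb Ef(\tau_0)\le Cy$.

Apply Lemma 4.2 repeatedly to obtain times $\tau_1,\tau_2,\dots$. Stop if $\tau_n\ge T_r$ or $\ell(\tau_n)=0$, and set the later times equal to $\infty$. Then

$$
\mathbb E[f(\tau_n);\ \tau_n<T_r]\le C(1-\nu)^ny .
$$

If the procedure never stops, then $\ell(\tau_n)\to0$ by (4.5), so $D$ vanishes at $\lim\tau_n\le T_r$. Hence, for $4y<\delta$, the event in (2.4) can occur only during one of the steps. Summing (4.9) bounds its probability by $Cy/(\nu\delta)$. This proves Proposition 2.3, and with it Theorem 1.1. ∎

## 5. Questions of uniqueness for three particles

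Let $R_1\ge R_2\ge R_3$ be the ranked coordinates of a solution of (1.2), and put

$$
Q=R_1-\tfrac12(R_2+R_3),\qquad \Gamma=R_2-R_3\in[0,2Q],\qquad v=(1+\sigma^2/2)^{1/2}.
$$

Triple collisions are the zeros of $Q$. Away from them,

$$
dQ=v\,dW_1+\tfrac32\,dA,\qquad d\Gamma=\sqrt2\,\sigma\,dW_2-dA+d\widetilde A. \tag{5.1}
$$

Here $W_1,W_2$ are independent Brownian motions. The nondecreasing processes $A$ and $\widetilde A$ are flat off $\{\Gamma=2Q\}$ and $\{\Gamma=0\}$, respectively.

Thus $\zeta=Q/v+i\Gamma/(\sqrt2\sigma)$ is a Brownian motion in a wedge of angle $\xi_1$, reflected in the directions $i$ and $e^{-i\xi_2}$, where

$$
\tan\xi_1=\sqrt2\,v/\sigma,\qquad \tan\xi_2=\tfrac13\tan\xi_1 .
$$

Set $a=(\xi_1+\xi_2-\pi/2)/\xi_1\in(0,1)$. Then $a\to0$ as $\sigma\to1$, and $a\to1$ as $\sigma\to0$.

The process $\operatorname{Re}\zeta^a$ is a local martingale until $Q$ vanishes. The ratio $\cos(a\phi)/\cos^a\phi$ increases with $\phi$, and $\cos(a\xi_1)=\sin(\xi_1+\xi_2)\le4\cos\xi_1$. Hence $1\le\operatorname{Re}\zeta^a/(\operatorname{Re}\zeta)^a\le4$, and for $Q(0)\le b$,

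$$
\tfrac14\big(Q(0)/b\big)^a\le\mathbb P(Q\text{ reaches }b\text{ before }0)\le4\big(Q(0)/b\big)^a. \tag{5.2}
$$

Moreover, $\sum_{i<j}(X_i-X_j)^2=2Q^2+\frac32\Gamma^2\le8Q^2$ has drift at least $2$. Therefore

$$
\mathbb E[\text{first time that }Q\ge b]\le4b^2. \tag{5.3}
$$

In particular, a triple collision occurs almost surely.

### 5.1. Proof of Theorem 1.2(i)

For a pair of solutions of (1.2), put $D=X-X'$, $\ell=\max_{i,j}|D_i-D_j|$ and $\kappa=1-\sigma$.

**Lemma 5.1.** *There are $c_*>0$ and $C_*>1$ such that, for all small $\kappa$ and all pairs with $\ell(0)>0$,*

$$
\mathbb P\big(\ell\text{ reaches }C_*\ell(0)\text{ before }0\big)\le1-c_* .
$$

*Proof.* Let $r$ be the Euclidean norm of the projection of $X$ on the plane $\{\sum x_i=0\}$, and let $u=\kappa^2r/\ell$. Call a configuration *contested* if there are $i\ne j$ such that $X_i$ is maximal in $X$ and $X_j'$ is maximal in $X'$. In that case $|X_i-X_j|$ and $|X_i'-X_j'|$ are at most $\ell$. The process $D$ moves only in contested configurations.

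• *One round.* Start from a contested configuration with $u\ge u_0$, where $u_0$ is large. The third particle $k$ then trails by at least $cr$ in both solutions. The round ends when $k$ becomes maximal in one of them. The final configuration is again contested, and its third particle is $i$ or $j$.

During the round $D_k$ is constant, and Lemma 2.1 applies with $Y=X_i-X_j$ and $\Delta=D_i-D_j$. So

$$
\mathcal D_k=|D_i-D_j|+\sqrt{-1}\,(D_i+D_j-2D_k)
$$

is a conformal local martingale in the right half-plane. Put $\Psi_k=\operatorname{Re}\mathcal D_k^{1/4}$, which is comparable to $\ell^{1/4}$. It is a nonnegative supermartingale. Comparison with $\operatorname{Re}\mathcal D_k^{1/2}$ bounds its second moment by $C\Psi_k(0)^2$.

If $\Delta=0$, then

$$
\Psi_i=\Psi_j=\frac{2^{-1/8}\cos(\pi/16)}{\cos(\pi/8)}\,\Psi_k\le0.98\,\Psi_k. \tag{5.4}
$$

We claim that $\Delta=0$ at the end of the round with probability tending to one as $u_0\to\infty$, uniformly in $\kappa$. Normalize $\ell(0)=1$. The nonnegative martingale $|\Delta|$ is absorbed at zero, and reaches a level $L>1$ with probability at most $1/L$.

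Until $|\Delta|$ leaves $(0,L)$, Itô's formula for $|\Delta|\log|\Delta|$ gives $\mathbb E\int d\langle\Delta\rangle/|\Delta|\le2(1+\log L)$. By (2.3), the expectation of the stopped process $\mathcal G$ is at most $C\kappa^{-2}(1+\log L)$.

Since $\mathcal G\ge c|Y|$, the probability that $|Y|$ reaches $e\,r(0)$ during the round, before $\Delta$ vanishes, is at most

$$
\frac1L+\frac{C(1+\log L)}{e\,u_0}.
$$

The probability that the round ends before $|Y|$ reaches $e\,r(0)$ tends to zero with $e$, because $k$ trails by $cr(0)$. Choosing $e$, $L$ and $u_0$ in this order proves the claim.

Let $\Psi$ always denote the function indexed by the current third particle. By (5.4) and Cauchy–Schwarz, one round multiplies $\mathbb E\Psi$ by at most $\vartheta=0.99$, provided $u_0$ is large.

• *Successive rounds.* The projected set on which $k$ is not maximal is a sector $|\omega|<2\pi/3$. For small $q>0$, the function $r^{-q}\cos(2q\omega)$ is positive and strictly superharmonic there. The projected diffusion matrix is $I+O(\kappa)$, so for small $\kappa$ this function gives a supermartingale.

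Thus one round multiplies $\mathbb Er^{-q}$ by at most $1/\cos(4\pi q/3)$. Fix $q$ so small that this is at most $\vartheta^{-q}$.

Continue the rounds as long as $u\ge u_0$ and $\ell>0$. The two maximal inequalities show that, with probability at least $1/2$, the values after $n$ rounds satisfy

$$
\ell_n\le C\vartheta^{4n}\ell_0,\qquad r_n\ge c\,\vartheta^nr_0\qquad\text{for all }n .
$$

Suppose the initial value of $u$ exceeds a sufficiently large constant $u_1$. On this event the condition $u\ge u_0$ then never fails, and $\ell_n$ reaches or tends to zero.

The probability that $\ell$ exceeds $C'\ell_0$ during some round is at most $CC'^{-1/4}\sum_n\vartheta^n$. For large $C'$ we conclude that, with probability at least $1/4$, $\ell$ does not reach $C'\ell_0$ before $0$.

• *Reaching the first round.* Let $\ell(0)=1$. It remains to reach a contested configuration with $\ell\le2$ and $r\ge2u_1\kappa^{-2}$, with probability bounded below.

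It suffices to reach any configuration with $\ell\le2$ and $r\ge u_2\kappa^{-2}$, for a large constant $u_2$. Indeed, $D$ is then constant until the next contested time, and the supermartingale above controls the decrease of $r$.

Suppose $r(0)<u_2\kappa^{-2}$. Give $B_1$ a drift $\mu$ on $[0,t]$, where $t=e^2\kappa^{-4}$ and $\mu t=Cu_2\kappa^{-2}$. For large $C$ and small $e$, we then have $r(t)\ge u_2\kappa^{-2}$ with probability at least $3/4$.

Under the new measure each $X_i-X_j$, $i<j$, has nonnegative drift. Its expected time in $[-2,2]$ is at most $C\sqrt t$. This follows from Itô's formula for the bounded increasing function with second derivative $\mathbf 1_{[-2,2]}-4t^{-1/2}\mathbf 1_{[2,2+\sqrt t]}$.

Until $\ell$ reaches $2$, the martingale part of $D$ therefore has variance at most $C\kappa^2\sqrt t=Ce$. Its drift has expected variation at most $C\kappa\mu\sqrt t=C\kappa u_2/e$. For small $e$, and then small $\kappa$, $\ell$ stays below $2$ with probability at least $3/4$.

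Since $\mu^2t$ does not depend on $\kappa$, Girsanov's theorem and Cauchy–Schwarz give the required lower bound under the original measure. ∎

Iterating Lemma 5.1 gives

$$
\mathbb P(\ell\text{ reaches }\delta\text{ before }0)\le C(\ell(0)/\delta)^\beta,
$$

with $\beta>0$ independent of $\kappa$. For small $\kappa$ we have $a<\beta$.

Once $\ell$ vanishes, it stays zero until the next triple collision. Indeed, locally at most two particles compete for the lead, and Lemma 2.1 applies to them. The proof of Proposition 2.1 now applies with $Q$ and $\ell$ in place of $|X|$ and $|D|$, using the lower bound in (5.2).

Thus two solutions with the same starting point have $\ell\equiv0$. They have the same leader at all times, so they coincide. The Yamada–Watanabe theorem gives strength. ∎

### 5.2. Proof of Theorem 1.2(ii)

We use the following stability fact twice. Consider solutions of (1.2) with convergent parameters $\sigma$ and convergent starting points. Allow them to be perturbed by jumps whose expected total size tends to zero. Then they are tight jointly with $B$, and every limit solves (1.2) with the limiting $\sigma\in[0,1]$.

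Indeed, $X_i-X_j$ has variance rate at least $1$ when $i$ or $j$ leads. The argument for (4.3) therefore bounds the expected time in $\{R_1-R_2\le e\}$ by $Ce$. So a limit spends no time at the discontinuities of the coefficients, and the stochastic integrals converge.

Call a point *flat* if $\Gamma\le\sqrt\sigma\,Q$.

**Lemma 5.2.** *There are $C_0>1$ and $c_0\in(0,1]$ such that the following holds for all small $\sigma$. Take a pair with $Q(0)=0$ and $Q'(0)=1$. Let $T$ be the first zero of $Q'$, and let $E$ be the event that $Q\vee Q'<C_0$ on $[0,T]$ and $X(T)$ is flat. Then*

$$
\mathbb E[Q(T)^a;E]\ge c_0,\qquad\text{and}\qquad \mathbb E[Q(T)^a;E]\ge\tfrac32\ \text{ if }X'(0)\text{ is flat}.
$$

*Proof.* Translate each solution so that its smallest initial coordinate is $0$. Take any sequence with $\sigma\to0$ and $C_0\to\infty$, and pass to a limit.

By (5.2) and (5.3), the times $T$ are tight, and the time needed to reach $0$ from a small value of $Q'$ is uniformly small in probability. Hence $T$ converges jointly with the paths to the first zero of the limiting $Q'$.

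By (5.1), $\Gamma(t)\le2\sqrt2\,\sigma\sup_{[0,t]}|W_2|$. So the restriction to $E$ is asymptotically immaterial where the limiting $Q(T)$ is positive. By Fatou's lemma it suffices to show, for the limiting pair, that $\mathbb EQ(T)>0$, and that $\mathbb EQ(T)=2$ if $\Gamma'(0)=0$.

In the limit, $\Gamma\equiv0$. Put $N=-\min_iX_i$ and $U_i=X_i+N$. At most one $U_i$ is positive at any time, $Q=\sum U_i$, and

$$
dU_i=\mathbf 1_{\{U_i>0\}}\,dB_i+dN .
$$

Tanaka's formula for $\max_iX_i=\sum_iX_i+2N$ shows that $N$ is nondecreasing. It is flat off $\{Q=0\}$, a set of times of measure zero.

• *The case $\Gamma'(0)=0$.* Let particle 1 lead in $X'$, so that $Q'=1+B_1$ until $T$. Put

$$
w=(1+B_1-U_1)+i(U_2+U_3).
$$

This is a conformal martingale plus $(-1+2i)N$, and $N$ increases only when $w$ is real. The process $w$ is constant while $U_1>0$. It follows that $\operatorname{Re}w$ first vanishes at $T$, and that $w(T)=iQ(T)$.

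Since $(2-i)(-1+2i)=5i$, the process $\operatorname{Re}[(2-i)w^p]$ is a local martingale before $T$. For $p=5/4$ it is at least $c|w|^{5/4}$, because $5\pi/8-\arctan(1/2)<\pi/2$. So for $p=1$ it is uniformly integrable, and $\mathbb EQ(T)=2$.

• *The general case.* Label the particles so that $X_3'(0)=0$. While $X_1'\vee X_2'>0$, the third particle is frozen, and $X_1'\wedge X_2'$ moves only at ties, so it stays nonnegative. Thus $T$ is the first zero of $X_1'+X_2'$, and until then the leader in $X'$ is 1 or 2.

Suppose that $Q(T)=0$ almost surely. Since $\mathbb EU_3(t\wedge T)=\frac13\mathbb EQ(t\wedge T)$, there is $t$ with $\mathbb P(t<T,\ U_3(t)>0)>0$.

Give $B$ the drift $(-\mu,-\mu,\mu)$ on $[t,t+1]$. On this event, with conditional probability tending to one as $\mu\to\infty$, we have $T\le t+1$ while $U_3$ stays positive. This contradicts Girsanov's theorem. ∎

We now construct two distinct solutions from a triple point. Pairs with prescribed starting points exist by the Yamada–Watanabe coupling, and can be concatenated at stopping times. Fix $0<y<\delta$, where $\delta<1/C_0$ will be chosen independently of $y$.

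Start both processes at the origin at time $\tau_0=0$. At each time $\tau_n$, one of them is at a triple point. If the other has $Q<y$, raise its leader until $Q=y$. Call the resulting value $q_n\ge y$.

Run the pair until this other process has a triple collision, or until $Q\vee Q'$ reaches $C_0q_n$. In the second case, wait until either process has a triple collision. This defines $\tau_{n+1}$. Let $n_*$ be the first $n$ with $q_n\ge\delta$, and make no further jumps after $\tau_{n_*}$.

Put $w_n=q_n^a$ if the process with $Q=q_n$ is at a flat point at time $\tau_n$, and $w_n=\frac23c_0q_n^a$ otherwise. Raising the leader preserves flatness. So Lemma 5.2 and scaling give, on $\{n<n_*\}$,

$$
\mathbb E\big[w_{n+1}\wedge(C_0\delta)^a\mid\mathcal F_{\tau_n}\big]\ge\tfrac32w_n .
$$

Summing over $n$, we obtain

$$
\mathbb E\sum_{n<n_*}q_n^a\le C\delta^a, \tag{5.5}
$$

with $C$ independent of $y$ and $\delta$. This has two consequences.

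First, $\mathbb En_*\le C(\delta/y)^a$. The expected total size of the jumps is therefore $O(y^{1-a})$, which tends to zero as $y\downarrow0$.

Second, before $\tau_{n_*}$ the process $Q$ can reach $1$ only during a waiting period. By (5.2) and (5.5), this has probability at most $4C_0^aC\delta^a$. Fix $\delta$ so that this is at most $1/4$. The jumps do not affect (5.3), so $Q$ reaches $1$ by time $16$ with probability at least $3/4$. Hence $\mathbb P(\tau_{n_*}\le16)\ge1/2$.

Let $y\downarrow0$ along a subsequence. The limit is a pair of solutions of (1.2), both started at the origin, with

$$
\mathbb P\Big(\sup_{[0,16]}|Q-Q'|\ge\delta\Big)\ge\tfrac12 .
$$

From any other starting point, run one solution until its first triple collision and then attach this pair. So pathwise uniqueness fails.

Now start in $(0,\infty)^3$. Inside an ordering chamber the process is a nondegenerate Brownian motion. It can therefore come arbitrarily close to an interior triple point before leaving the octant. By (5.2) and (5.3), a triple collision then occurs inside the octant with positive probability. Rescaling the pair above makes the two solutions separate before either leaves the octant, again with positive probability.

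Finally, $B$ is recovered from $X$ by stochastic integration, so [3] gives uniqueness of the joint law of $(X,B)$. The same holds with $X$ stopped on leaving the octant, since a stopped solution can be continued. If one solution, stopped or not, were a measurable function of $B$, every solution would be that same function of its driving Brownian motion. The pairs just constructed rule this out. ∎
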